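\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\def\F{{\cal F}}
\def\G{{\cal G}}
\def\ff{{\mathbb F}}
\def\gg{{\mathbb G}}
\def\rr{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbf 1}}
\newcommand{\pb}[2]{\langle #1,#2\rangle}

\title{\large\bf A SHORT PROOF OF THE SEMIMARTINGALE DECOMPOSITION\\
FOR PSEUDO-HONEST TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Rutkowski on the canonical decomposition of
an $\ff$-local martingale in the progressive enlargement of $\ff$ with a pseudo-honest time.
The product rule shows that the conditional distribution of such a time solves a linear
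equation, and the martingale property is then checked directly on a generating class of events.
The argument does not need the positivity assumption of the original theorem. It shows that
every pseudo-honest time satisfies the hypothesis $(H')$, with the same drift as an honest time.

\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 60G44, 60G07, 60H99.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem on pseudo-honest times
of Li and Rutkowski \cite[Theorem 6.2]{LR2}. Results from \cite{LR2} are numbered as in the
arXiv version. Let $(\Omega,\F,\P)$ be a probability space carrying a filtration $\ff$ that
satisfies the usual conditions, and let $\tau$ be a random time with values in $\rr_+$. We write
\[
F_{s,t}=\P(\tau\le s\,|\,\F_t),\qquad F_t=F_{t,t},\qquad G_t=1-F_t ,
\]
always choosing versions that are c\`adl\`ag in $t$.

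\begin{defi}
The {\it progressive enlargement} $\gg$ of $\ff$ is given by $\G_t=\bigcap_{s>t}\G^o_s$, where
$\G^o_s$ is generated by $\F_s$ and the events $\{\tau\le r\}$, $r\le s$.
The {\it hypothesis $(H')$} holds if all $\ff$-semimartingales are $\gg$-semimartingales.
\end{defi}

Up to time $\tau$, the $\gg$-drift of an $\ff$-local martingale is known for every random time
(Jeulin and Yor \cite{JY}, Jeulin \cite{J}). After $\tau$, some hypothesis is needed. The
classic cases are honest times (Barlow \cite{B}, Jeulin and Yor \cite{JY}) and times with a
conditional density (Jacod \cite{Jac}, El Karoui et al.\ \cite{EJJ}). Song \cite{S2} treats
densities with respect to an adapted increasing process, by a change of measure on an auxiliary
space. The class considered here comes from Li and Rutkowski \cite{LR1,LR2}.

\begin{defi}
The random time $\tau$ is {\it pseudo-honest} if it satisfies the {\it hypothesis $(H\!P)$}:
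\begin{equation}\label{HP}
F_{r,s}\,F_{s,t}=F_s\,F_{r,t}\quad\text{a.s., for all } 0\le r<s<t .
\end{equation}
\end{defi}

Note that \eqref{HP} is trivially true when $r=s$ or $s=t$.

Theorem 6.2 in \cite{LR2}, restated below as Theorem \ref{LRthm}, gives the
$\gg$-decomposition of any $\ff$-local martingale when $\tau$ is pseudo-honest and the
martingales $(F_{s,t})_{t\ge s}$ are strictly positive. Its original proof describes $\gg$
after $\tau$ by means of the initial enlargement, computes $\gg$-conditional expectations, and
derives a martingale criterion modeled on \cite{EJJ}. The criterion is then verified for a
two-parameter family of processes. The jump at $\tau$ is compensated separately by a lemma
from \cite{JY}, and the brackets are controlled by Fefferman's inequality.

None of these steps is needed below, and no theorem on enlargements is invoked. Our starting
point is that, under \eqref{HP}, the product of the two monotone processes $F_{r,t}/F_t$ and
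$\P(\tau\le t\,|\,\F_\infty)$ is constant in $t\ge r$. The product rule turns this into a
linear equation for $F_{r,\cdot}$ (Proposition \ref{key}). That equation is exactly what is
required to check the martingale property on the events $A\cap\{\tau\le r\}$.
Positivity plays no role, so we obtain the hypothesis $(H')$ for all pseudo-honest times. This
is not claimed in \cite{LR2}, and we have not seen it elsewhere.

The closest earlier work is the following. Linear equations for $F_{r,\cdot}$ occur in the
models of Jeanblanc and Song \cite{JS1,JS2} and Song \cite{S1}, where the random time is
{\it constructed} from the equation and the drift after $\tau$ is then deduced from it. We
borrow this passage from an equation to a drift, including the use of such test events. The
decreasing ratios $F_{r,t}/F_t$ are multiplicative systems in the sense of Meyer \cite{M}, and
their link with $(H\!P)$ is due to \cite{LR1,LR2}. For times built from an optional
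multiplicative system, our equation appears in the proof of Corollary 6.4 in \cite{LR2}, driven
by the martingale of an auxiliary random time. What we add is that $(H\!P)$ alone implies the
equation, with the martingale $\bar M$ of $\tau$ itself, and that the decomposition on the whole
of $\rr_+$ follows directly from it. The separate results of \cite{LR2} on pseudo-initial times
are not discussed.

Section \ref{sec2} fixes the notation and records two elementary facts valid for any random
time. The linear equation is derived in Section \ref{sec3}, and the decomposition in
Section \ref{sec4}.

\section{Random Times and Filtrations}\label{sec2}

In this section $\tau$ is arbitrary. Projections and brackets always refer to $\ff$. Brackets
and integrals $X\cdot V=\int_{(0,\cdot]}X\,dV$ start from zero, $\Delta U_0=0$, and $0/0=0$.

\subsection{Projections}

We denote optional and predictable projections by ${}^oX$ and ${}^pX$, and dual projections by
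$V^o$ and $V^p$. The following standard rules will be used (see \cite[Chapter V]{HWY}). Let $V$
have integrable variation and let $X$ be bounded and measurable. Then
$(X\cdot V)^o=X\cdot V^o$ if $X$ is optional, and $(X\cdot V)^o={}^oX\cdot V$ if $V$ is adapted.
If $V$ is predictable, then $\E\int X\,dV=\E\int{}^pX\,dV$. The last rule extends to unbounded
$X$ with $\E\int {}^p|X|\,|dV|<\infty$.

Set $H_t=\I_{\{\tau\le t\}}$ and $J_t=\I_{\{\tau<t\}}$, so that ${}^oH=F$ and ${}^pJ=F_-$.
The processes
\[
M=G+H^p,\qquad \bar M=G+H^o
\]
are $\ff$-martingales, and $M$ is the martingale part in the Doob--Meyer decomposition of $G$.
Since $\Delta H^o={}^o(\Delta H)=F-{}^oJ$, we have
\begin{equation}\label{jump}
\Delta\bar M=\Delta H^o-\Delta F=F_--{}^oJ .
\end{equation}
Thus $\bar M$ has bounded jumps, and $\pb{U}{\bar M}$ exists for every $\ff$-local martingale $U$.

Finally, let $D$ be an increasing, right-continuous version of the non-adapted process
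$D_t=\P(\tau\le t\,|\,\F_\infty)$. Then $\E X_\tau=\E\int_{[0,\infty)}X_u\,dD_u$ for every bounded
${\cal B}(\rr_+)\otimes\F_\infty$-measurable $X$. Taking first $X$ optional, and then
$X_u=\I_{\{u\le T<\infty\}}$ for an $\ff$-stopping time $T$, we obtain
\begin{equation}\label{D}
D^o=H^o,\qquad {}^oD={}^oH=F .
\end{equation}

\subsection{Properties of the Martingale $\bar M$}

The first lemma takes care of the zeros of the denominators. Its part (i) is classic
(see \cite{J}).

\begin{lem}\label{zeros}
{\rm (i)} Almost surely, $G_->0$ on $(0,\tau]$ and $F_->0$ on $(\tau,\infty)$.

\noindent{\rm (ii)} Let $\Gamma=\{G_-=0\}\cup\{F_-=0\}$. Then $\I_\Gamma\cdot\pb{U}{\bar M}=0$
for every $\ff$-local martingale $U$.
\end{lem}

\begin{proof}
(i) If $R_n=\inf\{t:G_t<1/n\}$, then $\P(\tau>R_n)=\E(G_{R_n}\I_{\{R_n<\infty\}})\le 1/n$.
Hence $G$ is bounded away from zero on $[0,\tau)$. Similarly,
$\P(\tau\le r,\ \inf_tF_{r,t}<1/n)\le 1/n$, so $F_{r,\cdot}$ is bounded away from zero on the
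event $\{\tau\le r\}$. It remains to note that $F\ge F_{r,\cdot}$ on $[r,\infty)$ and to let $r$
run through the rationals.

(ii) By (i), $J=F_-$ on the predictable set $\Gamma$, so \eqref{jump} shows that $\bar M$ has no
jumps on $\Gamma$. The occupation times formula
$\int_0^tg(F_{u-})\,d\langle F^c\rangle_u=\int_\rr g(a)L^a_t(F)\,da$
(see \cite[Section IV.7]{P}), applied to $g=\I_{\{0,1\}}$, shows that
$\langle\bar M^c\rangle=\langle F^c\rangle$ does not charge $\Gamma$. Thus $\I_\Gamma\cdot\bar M$
has zero quadratic variation and vanishes. So does its bracket with $U$.
\end{proof}

The second lemma connects the two usual ways of writing the drift before $\tau$. A direct
derivation of this identity is asked for in the appendix of \cite{LR2}.

\begin{lem}\label{bracket}
Let $U$ be an $\ff$-local martingale and let $\breve U_t=\Delta U_\tau\I_{\{\tau\le t\}}$. Then
$\pb{U}{\bar M}=\pb{U}{M}+\breve U^p$.
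\end{lem}

\begin{proof}
From $M=\bar M-H^o+H^p$ we get
\[
[U,M]=[U,\bar M]-\Delta U\cdot H^o+[U,H^p].
\]
As $\sup_{u\le t}|U_u|$ is locally integrable, $\breve U=\Delta U\cdot H$ has locally integrable
variation. The process $\Delta U\cdot H^o$ is its dual optional projection, and thus has the
compensator $\breve U^p$. The bracket of a local martingale with a predictable process of finite
variation is a local martingale (Yoeurp's lemma, \cite[Proposition I.4.49]{JaS}), so $[U,H^p]$
has compensator zero. Taking compensators gives the result.
\end{proof}

\section{Conditional Distributions of Pseudo-Honest Times}\label{sec3}

The hypothesis $(H\!P)$ enters the proof only through the next result.

\begin{pro}\label{key}
Let $\tau$ be pseudo-honest. Fix $r\ge0$ and set $C_t=F_{r,t}/F_t$ for $t\ge r$. Then $C$ is
c\`adl\`ag, decreasing and $[0,1]$-valued, $F_{r,t}=C_tF_t$ for $t\ge r$, and
\begin{equation}\label{SDE}
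dF_{r,t}=-C_{t-}\,d\bar M_t\quad\text{on }(r,\infty).
\end{equation}
\end{pro}

\begin{proof}
Since $0\le F_{r,t}\le F_t$, we have $0\le C_t\le1$ and $F_{r,t}=C_tF_t$. The process $C$ is
right-continuous wherever $F>0$. At a zero of $F$, the nonnegative martingale $F_{r,\cdot}$
vanishes and stays at zero, so $C$ is right-continuous there too.

Dividing \eqref{HP} by $F_s$ gives
\begin{equation}\label{mult}
F_{r,t}=C_s\,F_{s,t},\qquad r\le s\le t .
\end{equation}
This is also true on $\{F_s=0\}$, where $F_{r,t}\le F_{s,t}=0$. As $F_{s,t}\le F_t$, it follows
that $C_t\le C_s$, so $C$ is decreasing.

Letting $t\to\infty$ in \eqref{mult}, we find that $C_sD_s=D_r$ a.s.\ for each $s\ge r$. By
right-continuity, the product $CD$ is therefore constant on $[r,\infty)$, and the pathwise
product rule yields
\[
C_-\,dD+D\,dC=0\quad\text{on }(r,\infty).
\]
We now take dual optional projections. Since $C$ is adapted, \eqref{D} gives
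\[
C_-\,dH^o+F\,dC=0\quad\text{on }(r,\infty).
\]
Consequently, $dF_{r,\cdot}=d(CF)=C_-\,dF+F\,dC=C_-\,(dF-dH^o)=-C_-\,d\bar M$.
\end{proof}

\section{Hypothesis $(H')$ and Semimartingale Decompositions}\label{sec4}

\subsection{Arbitrary Pseudo-Honest Times}

\begin{theorem}\label{main}
Let $\tau$ be a pseudo-honest time, let $U$ be an $\ff$-local martingale, and set
$B=\pb{U}{\bar M}$. Then the integrals in
\begin{equation}\label{dec}
U^*_t=U_t-\int_{(0,t\wedge\tau]}\frac{dB_u}{G_{u-}}+\int_{(t\wedge\tau,t]}\frac{dB_u}{F_{u-}}
\end{equation}
converge absolutely, and $U^*$ is a $\gg$-local martingale. In particular, $U$ is a special
$\gg$-semimartingale with canonical decomposition given by \eqref{dec}, and the hypothesis
$(H')$ holds.
\end{theorem}

\begin{proof}
Subtracting $U_0$ and stopping at $\ff$-stopping times, we may assume that $\sup_t|U_t|$ and
$\int|dB|$ are integrable. Write $U^*=U-\phi\cdot B$, where
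\[
\phi=\frac{1-J}{G_-}-\frac{J}{F_-}
\]
is $\gg$-predictable, and finite by Lemma \ref{zeros}(i). Since ${}^pJ=F_-$, we have
\[
{}^p|\phi|\le2,\qquad {}^p\phi=\I_{\{G_->0\}}-\I_{\{F_->0\}} .
\]
The first relation gives $\E\int|\phi|\,|dB|\le2\,\E\int|dB|<\infty$. Hence $\phi\cdot B$ is a
$\gg$-predictable process of integrable variation, and $\sup_t|U^*_t|$ is integrable.

Fix $s<t$. The events $A$ and $A\cap\{\tau\le r\}$, with $A\in\F_s$ and $r\le s$, form a
$\pi$-system that contains $\Omega$ and generates $\G^o_s$. We check that $U^*_t-U^*_s$ has zero
integral over each of them.

\smallskip
\noindent{\it Case (a): the event $A$.}
The process ${}^p\phi$ vanishes outside $\Gamma$, and $dB$ does not charge $\Gamma$ by Lemma
\ref{zeros}(ii). As $U$ is an $\ff$-martingale,
\[
\E\big(\I_A(U^*_t-U^*_s)\big)=-\E\Big(\I_A\int_{(s,t]}{}^p\phi_u\,dB_u\Big)=0 .
\]

\noindent{\it Case (b): the event $A\cap\{\tau\le r\}$.}
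Let $C$ be as in Proposition \ref{key}. By \eqref{SDE}, $d\pb{U}{F_{r,\cdot}}=-C_-\,dB$ on
$(r,\infty)$, and so
\[
Y_v=F_{r,v}\,U_v+\int_{(r,v]}C_{u-}\,dB_u,\qquad v\ge r,
\]
is an $\ff$-local martingale. It is dominated by $\sup|U|+\int|dB|$, hence it is a martingale.
On $\{\tau\le r\}$ we have $\phi=-1/F_-$ throughout $(s,t]$. The predictable projection of
$\I_{\{\tau\le r\}}/F_{u-}$ for $u>r$ is $F_{r,u-}/F_{u-}$, which equals $C_{u-}$ outside
$\Gamma$. Therefore,
\begin{align*}
\E\big(\I_A\I_{\{\tau\le r\}}(U^*_t-U^*_s)\big)
&=\E\Big(\I_A\Big(F_{r,t}U_t-F_{r,s}U_s+\int_{(s,t]}C_{u-}\,dB_u\Big)\Big)\\
&=\E\big(\I_A(Y_t-Y_s)\big)=0 .
\end{align*}

We conclude that $\E(U^*_t-U^*_s\,|\,\G^o_s)=0$ for all $s<t$. For $s<s'<t$ we have
$\G_s\subset\G^o_{s'}$, and thus $\E(U^*_t-U^*_{s'}\,|\,\G_s)=0$. Letting $s'\downarrow s$ and
using dominated convergence, we see that $U^*$ is a $\gg$-martingale. The hypothesis $(H')$
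follows because an $\ff$-semimartingale is the sum of an $\ff$-local martingale and an adapted
process of finite variation.
\end{proof}

\subsection{Special Cases}

We now read off the theorem of Li and Rutkowski in its original form.

\begin{theorem}[{\cite[Theorem 6.2]{LR2}}]\label{LRthm}
Let $\tau$ be a pseudo-honest time for which $(F_{s,u})_{u\ge s}$ is strictly positive for each
$s\ge0$. For any $\ff$-local martingale $U$, the process
\begin{equation}\label{LRdec}
U_t-\int_{(0,t\wedge\tau]}\frac{d(\pb{U}{M}_u+\breve U^p_u)}{G_{u-}}
-\int_{(t\wedge s,t]}\frac{d\pb{U}{F_{s,\cdot}}_u}{F_{s,u-}}\,\bigg|_{s=\tau}
\end{equation}
is a $\gg$-local martingale. Thus $U$ is a special $\gg$-semimartingale, and \eqref{LRdec} gives
its canonical decomposition.
\end{theorem}

For each $s$, the last integral is defined only up to a null set, so the substitution $s=\tau$
presupposes a regular version. We take the version that is right-continuous in $s$ and in $t$.
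It is unique up to indistinguishability, and the proof exhibits it.

\begin{proof}
Let $B=\pb{U}{\bar M}$. By Lemma \ref{bracket}, the first integrals in \eqref{dec} and
\eqref{LRdec} agree. A strictly positive martingale has strictly positive left limits, so
Proposition \ref{key} with $r=s$ gives
\begin{equation}\label{same}
\frac{d\pb{U}{F_{s,\cdot}}_u}{F_{s,u-}}=\frac{-C_{u-}\,dB_u}{C_{u-}F_{u-}}=-\frac{dB_u}{F_{u-}}
\quad\text{on }(s,\infty).
\end{equation}
Since $F\ge F_{0,\cdot}$ is bounded away from zero on bounded intervals,
$-\int_{(t\wedge s,t]}dB_u/F_{u-}$ is finite and right-continuous in $s$ and in $t$. It is
therefore the required version. Setting $s=\tau$, we see that \eqref{LRdec} is the process $U^*$
of Theorem \ref{main}.
\end{proof}

\begin{rem}
Positivity at $s=0$ forces $\P(\tau=0)>0$. If instead $\tau>0$ and positivity is assumed only for
$s>0$, then \eqref{same} holds for all $s>0$, and \eqref{LRdec} follows in the same way.
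\end{rem}

\begin{rem}
Suppose that $\tau$ is honest, that is, for each $s$ it agrees on $\{\tau\le s\}$ with an
$\F_s$-measurable random variable $\tau_s$. Then $F_{r,t}=\I_{\{\tau_s\le r\}}F_{s,t}$ for
$r\le s\le t$, so \eqref{HP} holds, as was observed in \cite{LR1}. Theorem \ref{main} thus also
contains the formula of Barlow \cite{B} and Jeulin and Yor \cite{JY}, which the positivity
assumption in Theorem \ref{LRthm} leaves out.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} Barlow, M.T.: Study of a filtration expanded to include an honest time.
{\it Z. Wahrsch. Verw. Gebiete} 44 (1978), 307--323.

\bibitem{EJJ} El Karoui, N., Jeanblanc, M. and Jiao, Y.: What happens after a default: the
conditional density approach. {\it Stochastic Process. Appl.} 120 (2010), 1011--1032.

\bibitem{HWY} He, S.W., Wang, J.G. and Yan, J.A.: {\it Semimartingale Theory and Stochastic
Calculus.} Science Press and CRC Press, 1992.

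\bibitem{Jac} Jacod, J.: Grossissement initial, hypoth\`ese $(H')$ et th\'eor\`eme de Girsanov.
In: {\it Lecture Notes in Math.} 1118, Springer, 1985, 15--35.

\bibitem{JaS} Jacod, J. and Shiryaev, A.N.: {\it Limit Theorems for Stochastic Processes.}
2nd ed., Springer, 2003.

\bibitem{JS1} Jeanblanc, M. and Song, S.: An explicit model of default time with given survival
probability. {\it Stochastic Process. Appl.} 121 (2011), 1678--1704.

\bibitem{JS2} Jeanblanc, M. and Song, S.: Random times with given survival probability and their
$\ff$-martingale decomposition formula. {\it Stochastic Process. Appl.} 121 (2011), 1389--1410.

\bibitem{J} Jeulin, T.: {\it Semi-martingales et grossissement d'une filtration.}
Lecture Notes in Math. 833, Springer, 1980.

\bibitem{JY} Jeulin, T. and Yor, M.: Grossissement d'une filtration et semi-martingales: formules
explicites. In: {\it S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649, Springer,
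1978, 78--97.

\bibitem{LR1} Li, L. and Rutkowski, M.: Random times and multiplicative systems.
{\it Stochastic Process. Appl.} 122 (2012), 2053--2077.

\bibitem{LR2} Li, L. and Rutkowski, M.: Progressive enlargements of filtrations with
pseudo-honest times and their applications in financial mathematics. arXiv:1307.6389.
Published under a shorter title in {\it Ann. Appl. Probab.} 24 (2014), 1509--1553.

\bibitem{M} Meyer, P.-A.: Repr\'esentations multiplicatives de sousmartingales, d'apr\`es
J.~Az\'ema. In: {\it S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, Springer,
1979, 240--249.

\bibitem{P} Protter, P.: {\it Stochastic Integration and Differential Equations.}
2nd ed., Springer, 2005.

\bibitem{S1} Song, S.: $\natural$-model with jumps. arXiv:1309.7635.

\bibitem{S2} Song, S.: Random time with differentiable conditional distribution function.
arXiv:1312.5709.

\end{thebibliography}

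\end{document}
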